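\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Quantitative characterization of the solvable radical]
{A quantitative Thompson-like characterization of the solvable radical}
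\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $y$ be an element of a finite group $G$, and let $\iota$ be the
product of the indices $|N:C_N(y)|$ over the nonabelian factors $N$ of a
chief series. We prove that the proportion of $x\in G$ for which
$\gen{x,y}$ is solvable is at most $\iota^{-c}$, where $c>0$ is an
absolute constant. If the nonabelian composition factors of $G$ are
large, one can take $c=1/3-o(1)$, and this is best possible. In
particular, we answer a question of Fulman, Garzoni and Guralnick.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Guralnick, Kunyavski\u\i, Plotkin and Shalev \cite{GKPS} extended
Thompson's solvability criterion \cite{Th} as follows: an element $y$ of a
finite group $G$ belongs to the solvable radical $R(G)$ as soon as
$\gen{x,y}$ is solvable for every $x\in G$. Thus, if $P_G(y)$ denotes the
proportion of $x\in G$ for which $\gen{x,y}$ is solvable, then $P_G(y)<1$
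for $y\notin R(G)$.

Our purpose is to show that $P_G(y)$ decays polynomially as $y$ moves away
from the radical, and to find the rate of decay. Put
$$
\iota_G(y)=\prod_N|N:C_N(y)|,
$$
where $N$ runs over the nonabelian factors of a chief series of $G$. This
number does not depend on the series, and it equals $1$ exactly when
$y\in R(G)$.

\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ such that
$$P_G(y)\le\iota_G(y)^{-c}$$
for every finite group $G$ and every $y\in G$.
\end{theorem}

No faster than polynomial decay is possible: if $G$ is a direct product of
nonabelian simple groups, the centralizer of $y$ already gives
$P_G(y)\ge\iota_G(y)^{-1}$.

Theorem \ref{th:main} follows from a more precise result, which includes a
version for cosets. Let $N$ be a direct power of a nonabelian finite
simple group, identified with its group of inner automorphisms. For
$y,b\in\Aut N$ let $\sigma(N;y,b)$ be the proportion of $x\in Nb$ for
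which $\gen{x,y}$ is solvable. Note that $|y^N|=|N:C_N(y)|$.

\begin{theorem}\label{th:sharp}
One can attach a number $\gamma(S)$ to each nonabelian finite simple group
$S$ so that
\begin{equation}\label{eq:coset}
\sigma(N;y,b)\le|y^N|^{-\gamma(S)}
\end{equation}
for all $N=S^k$ and all $y,b\in\Aut N$, and so that
\begin{enumerate}
\item[(i)] $\inf_S\gamma(S)>0$;
\item[(ii)] $\gamma(S)\ge 1/3-o(1)$ as $|S|\to\infty$;
\item[(iii)] $\gamma(S)\ge 1/2-o(1)$ for alternating groups and groups of
Lie type, as the degree or the rank tends to infinity.
\end{enumerate}
Moreover, for every finite group $G$ and every $y\in G$ we have
\begin{equation}\label{eq:product}
P_G(y)\le\prod_N|N:C_N(y)|^{-\gamma(S_N)},
\end{equation}
where $N$ runs over the nonabelian factors of a chief series and $S_N$ is
a simple factor of $N$.
\end{theorem}

Both exponents $1/3$ and $1/2$ are best possible, and the term $o(1)$ in
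(ii) cannot be traded for a multiplicative constant (see Examples
\ref{ex:third} and \ref{ex:half}).

The criterion of \cite{GKPS} has been refined in several directions, for
instance by testing $y$ against its conjugates \cite{FlGG}, \cite{GGKP} or
against $p$-elements \cite{GL}. The results closest to ours are those of
Lucchini \cite{Lu1} and of Fulman, Garzoni and Guralnick \cite{FGG}.
Together they give $\sigma(N;y,b)\le1-\eta$ for $y\ne1$, with an absolute
constant $\eta>0$, and hence $P_G(y)\le(1-\eta)^t$, where $t$ is the number
of nonabelian chief factors not centralized by $y$. In \cite[\S1]{FGG} it
is asked whether $\sigma(S;y,b)\to0$ for $y\ne 1$ as $|S|\to\infty$. For
$S=A_n$ this was recently proved by Lucchini \cite{Lu2}, with the bound
$O(n^{-1/24})$. Theorem \ref{th:sharp} gives a positive answer for all
simple groups.

The proof depends on the Classification of finite simple groups. As in
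\cite{GK} and \cite{FGG}, we sum fixed point ratios over possible
overgroups, but we use maximal solvable subgroups rather than maximal
subgroups. Bounds for fixed point ratios by a power of the class size were
obtained in \cite{LS} and \cite{Bu} for elements of prime order in
non-subspace actions of classical groups. We prove such bounds for
arbitrary elements and arbitrary solvable subgroups. When the class of $y$
is small there are too many maximal solvable subgroups, and we count
instead certain structures attached to the normal closure of $y$ in
$\gen{x,y}$. The bound $1-\eta$ quoted above is used only for part (i).

In Section \ref{sec:appl} we extend the theorem of \cite{GKPS} on pairs of
elements to larger sets, and we obtain a structural conclusion from any
positive lower bound on $P_G(y)$.

\medskip
\noindent{\it Conventions}. Throughout, $S$ is a nonabelian finite simple
group, and $C$ is a constant whose value may change from one occurrence to
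the next. Asymptotic estimates are uniform in all the elements and cosets
involved. We prove them along an arbitrary sequence of such data, and so we
may pass to subsequences.

\section{Maximal solvable subgroups}\label{sec:max}

Let $\nu(S)$ be the number of $S$-classes of maximal solvable subgroups of
$\Aut S$, and let $\mu(S)$ be the least index of a solvable subgroup of
$S$. For $a\in\Aut S$ put
$$
f(a)=\max_H\frac{|a^S\cap H|}{|a^S|},
$$
where $H$ runs over the solvable subgroups of $\Aut S$.

Let $N=T_1\times\dots\times T_k$ with the $T_i$ nonabelian simple. By a
{\it system} we mean a tuple $(H_1,\dots,H_k)$, where $H_i$ is a maximal
solvable subgroup of $\Aut T_i$. The group $\Aut N$ permutes the systems,
and every solvable subgroup $Y\le\Aut N$ fixes one. Indeed, take one $T_i$
from each $Y$-orbit, choose $H_i$ containing the group induced by
$N_Y(T_i)$, and transport it by $Y$.

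\begin{lemma}\label{lem:union}
Let $\beta>0$ be such that $\mu(S)\ge|S|^\beta$ and
$f(a)\le|a^S|^{-\beta}$ for all $a\in\Aut S$. If $N=S^k$ and $\gen{y,b}$ is
transitive on the simple factors of $N$, then
$\sigma(N;y,b)\le\nu(S)|y^N|^{-\beta}$.
\end{lemma}

\begin{proof}
If $x\in Nb$ and $\gen{x,y}$ is solvable, then $x$ and $y$ fix a common
system. Its $N$-orbit $\Omega=\Omega_1\times\dots\times\Omega_k$ is
invariant under $y$ and $b$. By transitivity such an orbit is determined
by $\Omega_1$, so there are at most $\nu(S)$ of them. A given point of
$\Omega$ is fixed by a random $x\in Nb$ with probability $1/|\Omega|$. It
is therefore enough to show that $y$ fixes a proportion at most
$|y^N|^{-\beta}$ of $\Omega$.

Consider a cycle of $y$ on the factors, of length $l$ and passing through
the $i$th factor, and let $a$ be the automorphism of this factor induced
by $y^l$. The cycle contributes a factor $|S|^{l-1}|a^S|$ to $|y^N|$.
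Maximal solvable subgroups are self-normalizing, so it contributes a factor
at most $|\Omega_i|^{1-l}f(a)\le\mu(S)^{1-l}f(a)$ to the proportion of fixed
points. The lemma follows.
\end{proof}

To estimate $\nu(S)$ we use two known results. By Pyber \cite{Py}, there
is a constant $c_0\ge1$ such that $\Sym(n)$ has at most $c_0^{n-1}$ classes
of maximal solvable subgroups. By Guralnick, Larsen and Tiep
\cite[Theorem 1.2]{GLT}, an almost simple group of Lie type of rank $r$
over $\F_q$ has $O(r^6+r\log\log q)$ classes of maximal subgroups.

\begin{prop}\label{prop:nu}
We have $\nu(S)=|S|^{o(1)}$ as $|S|\to\infty$.
\end{prop}

\begin{proof}
For alternating groups this follows from Pyber's bound. Let $\rho(S)$ be
the largest number of nonabelian composition factors of a subgroup of $S$.

We first check that $\rho(S)=O(r)$ if $S$ is of Lie type of rank $r$ in
characteristic $p$. Let $X\le S$, and let the socle of $X/R(X)$ have $k$
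simple factors. Outer automorphism groups of simple groups are solvable,
and $2^{k+1}$ does not divide $k!$, so $X$ has at most $2k$ nonabelian
composition factors. The order of a nonabelian simple group is divisible
by $6$ or by $10$. Hence, for some prime $\ell\ne p$, the group $S$ has an
elementary abelian $\ell$-section of rank at least $k/2$. On the other
hand, a Sylow $\ell$-subgroup of $S$ normalizes a maximal torus of the
algebraic group \cite[II.5]{SS}. So it is an extension of an abelian group
of rank at most $r$ by a subgroup of the Weyl group of order $\ell^{O(r)}$.
Thus $k=O(r)$.

Fix $\eps>0$ and put $g(\rho)=D^\rho c_0^{\rho-1}\rho!$, where
$D=D(\eps)\ge1$. By the previous paragraph it is enough to prove that, for
suitable $D$,
\begin{equation}\label{eq:nu}
\nu(S)\le|S|^\eps g(\rho(S))\quad\text{for all }S.
\end{equation}
We use induction on $|S|$. The choice of $D$ takes care of the alternating
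groups and of any finite number of other groups. So let $S$ be of Lie type
and large in terms of $\eps$.

A solvable subgroup $H\le\Aut S$ lies in a maximal subgroup $M$ of $A=HS$,
and $A=MS$. The group $\Out S$ has order $O(r\log q)$, and its subgroups
have boundedly many generators. By \cite{GLT}, the number of possibilities
for $M$ up to $S$-conjugacy is therefore bounded by a polynomial in
$r\log q$. Since $S$ is large, this number is at most $m^\eps$, where
$m\ge q^{r/2}$ is the least index of a proper subgroup of $S$.

Fix $M$, and suppose that it is not solvable. The socle
$T_1\times\dots\times T_k$ of $M/R(M)$ is perfect, so it lies in the image
of $M\cap S$. Hence $\prod|T_i|\le|S|/m$ and $\sum\rho(T_i)\le\rho(S)$. The
group $H$ fixes a system for this socle, and its image in $\Sym(k)$ lies in
a maximal solvable subgroup $J$. The elements of $M$ which fix the system
and map into $J$ form a solvable group containing $H$. Up to $S$-conjugacy
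the number of groups so obtained is at most
$$
c_0^{k-1}k!\prod_i\nu(T_i)
\le(|S|/m)^\eps\,c_0^{k-1}k!\prod_ig(\rho(T_i))
\le(|S|/m)^\eps g(\rho(S)).
$$
Here we used the inequality $k!\prod\rho_i!\le(\sum\rho_i)!$ for positive
integers $\rho_i$. If $M$ is solvable, the single group $M$ will do.
Summing over $M$ gives \eqref{eq:nu}.
\end{proof}

\section{Alternating groups}\label{sec:alt}

In this section $S=A_n$ with $n\ge7$. By Dixon \cite{Di}, a solvable
permutation group of degree $m$ has order at most $24^{(m-1)/3}$. In
particular, $\mu(S)=|S|^{1-o(1)}$. Recall also that a primitive solvable
group is affine, so each of its nontrivial elements moves at least half of
the points. This fact is used in a similar way in \cite{Lu2}.

\begin{lemma}\label{lem:alt}
If $a\in\Sym(n)$ moves $m\ge2$ points, then $f(a)\le(C/n)^{m/2}$. In
particular, $f(a)\le|a^S|^{-1/2+o(1)}$ as $n\to\infty$.
\end{lemma}

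\begin{proof}
Let $H\le\Sym(n)$ be solvable. On each orbit of $H$ choose an unrefinable
chain of block systems, from the whole orbit down to the points. The blocks
form a forest, and fewer than $n$ of them have size greater than $1$. The
stabilizer of such a block acts primitively on its children.

Let $h\in H$ move $m$ points. For each point moved by $h$, take the
smallest $h$-invariant block containing it. Then $h$ acts nontrivially on
the children of this block, so it moves at least half of its points, and at
least two. The maximal blocks so obtained are disjoint and cover the
support of $h$. There are at most $m/2$ of them, and their union has size
at most $2m$. Hence the number of possible supports is at most
$4^m\sum_{j\le m/2}\binom nj\le C^m(n/m)^{m/2}$. By Dixon's bound, $H$ has at
most $C^m(n/m)^{m/2}$ elements moving $m$ points.

The element $a$ has at most $m/2$ nontrivial cycles, so its centralizer in
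the symmetric group on its support has order at most $m^{m/2}$. Thus
$|a^S|\ge\frac12(n/e)^mm^{-m/2}$, which gives the first assertion. The
second follows because $|a^S|\le n^m$.
\end{proof}

\begin{prop}\label{prop:alt}
Let $\cC_1,\dots,\cC_k$ be nontrivial $S$-classes in $\Sym(n)$, whose
elements move $m_1,\dots,m_k$ points, and put $m=\sum m_j$. Choose $x$ in a
given coset of $S$ and $z_j\in\cC_j$, uniformly and independently. Then
$Y=\gen{x,z_1,\dots,z_k}$ is solvable with probability at most
$$
\Bigl(\frac{C\log n}{n}\Bigr)^{m/2}
\le\Bigl(\prod_j|\cC_j|\Bigr)^{-1/2+o(1)}.
$$
\end{prop}

\begin{proof}
At the cost of a factor $2$ we may take $x$ uniform in $\Sym(n)$. Suppose
that $Y$ is solvable, and let $K$ be the normal closure in $Y$ of
$z_1,\dots,z_k$. Let $O_1,\dots,O_l$ be the $Y$-orbits on which $K$ acts
nontrivially. Then $O_i$ is a union of, say, $t_i$ orbits of $K$ of size
$b_i$, which $x$ permutes in a single cycle.

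Let $B\subseteq O_i$ be a $K$-orbit. Some $Y$-conjugate of some $z_j$ acts
nontrivially on a system of maximal blocks for $K$ in $B$. Hence $z_j$
moves at least $\max(2,b_i/2)$ points of $O_i$. It follows that
$$
l\le m/2,\qquad b_1+\dots+b_l\le2m.
$$
Choose a maximal solvable subgroup $H_i\le\Sym(B)$ containing the group
induced by the stabilizer of $B$ in $Y$, and transport it by $Y$ to the
other $K$-orbits in $O_i$.

We obtain a {\it configuration}: a sequence of $l$ families of sets, all
disjoint, where the $i$th family consists of $t_i$ sets, each carrying a
permutation group isomorphic to $H_i$. The element $x$ preserves the
configuration and permutes each family in a single cycle. The elements
$z_j$ lie in the direct product of all the groups of the configuration,
and this product is solvable.

The group $\Sym(n)$ is transitive on the configurations with given $t_i$
and $H_i$, and the stabilizer of one of them induces $\prod\Sym(t_i)$ on
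its sets. So the expected number of these configurations on which $x$ acts
as required is $\prod1/t_i$. By Pyber's bound there are at most $C^m$
choices for $l$, the $b_i$ and the classes of the $H_i$. Summing also over
the $t_i$, we get a total expectation of at most $C^m(1+\log n)^{m/2}$.
Finally, for a fixed configuration the condition on the $z_j$ is
independent of $x$, and by Lemma \ref{lem:alt} it holds with probability at
most $(C/n)^{m/2}$.
\end{proof}

\section{Classical groups}\label{sec:class}

In this section $S$ is a classical group in characteristic $p$, with
natural module $V=\F_q^n$, and $n\to\infty$. There is no restriction on $q$
(which is a square in the unitary case). In the linear case put $I=\GL(V)$
and $\kappa=2$. Otherwise let $I$ be the isometry group of the form on $V$
and put $\kappa=1$; we may assume that the associated bilinear or hermitian
form is nondegenerate. Then $S=I'/Z(I')$ and $|I:I'|\le q^2$. Every
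automorphism of $S$ is induced by a semisimilarity of $V$ or, in the linear
case, by a semilinear map or a duality. It is a standard consequence of
Witt's theorem that the $I'$-orbit of a linearly independent $j$-tuple of
vectors has size at least $q^{jn-O(j^2)}$.

The {\it support} of a linear map $g$ is the rank of $g-1$. Distinct
elements of $I$ of support less than $n/2$ induce distinct automorphisms of
$S$, and we identify them with these automorphisms.

\begin{lemma}\label{lem:size}
{\rm (i)} If $g\in I$ has support $s<n/2$, then
$|g^S|=q^{\kappa ns+O(s^2)}$.

{\rm (ii)} If $a\in\Aut S$ and $|a^S|=|S|^{o(1)}$, then $a$ is an element
of $I$ of support $o(n)$.
\end{lemma}

\begin{proof}
(i) The element $g$ is determined by $E=V(g-1)$, $D=\ker(g-1)$ and one of
$q^{s^2}$ maps $V/D\to E$. If $\kappa=1$, then $D=E^\perp$ and the orbit of
$E$ has size $q^{ns+O(s^2)}$. If $\kappa=2$, the orbit of the pair $(E,D)$
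has size $q^{2ns+O(s^2)}$.

(ii) A duality is given by a nondegenerate sesquilinear form, up to a
scalar. For $j=\lfloor n/3\rfloor$, every $j\times j$ matrix occurs as the
matrix of values of this form on the pairs $(v_i,w_l)$, for suitable
independent vectors $v_1,\dots,v_j,w_1,\dots,w_j$. As $\SL(V)$ is transitive
on such tuples, the class of a duality has size at least $q^{j^2-1}$. So $a$
is induced by a semilinear map $g$.

Let $k$ be maximal such that there are independent vectors
$v_1,\dots,v_k$, $v_1g,\dots,v_kg$, and let $W$ be their span. For $j\le k$,
conjugating $g$ by the elements of $I'$ which fix $v_1,\dots,v_j$ shows that
$|a^S|\ge q^{jn-O(j^2)}$. Hence $k=o(n)$. By maximality, $vg\in W+\gen v$
for all $v\notin W$. So, if $W_1$ is a complement to $W$, the nonzero map
$W_1\to V/W\cong W_1$ induced by $g$ preserves all lines, and is a scalar
$\lambda$. Thus $g$ is linear and $\lambda^{-1}g$ has support at most $4k$.
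A similarity of support less than $n/2$ is an isometry, so
$\lambda^{-1}g\in I$.
\end{proof}

The next lemma is a variant of well known facts on fixed spaces in solvable
linear groups (cf.\ \cite{MW}).

\begin{lemma}\label{lem:flag}
Let $K\le\GL(V)$ be a solvable group generated by elements of support at
most $s$. If a section of the $K$-module $V$ is a direct sum of isomorphic
nontrivial irreducible modules, then its dimension is at most $4s$.
\end{lemma}

\begin{proof}
Support is additive on direct sums and does not increase on passing to a
section. So it is enough to show that, if $K\ne1$ is irreducible, then
every generating set contains an element of support at least $(\dim V)/4$.

If $K$ is imprimitive, choose a system of imprimitivity which $K$ permutes
primitively. Some generator moves at least half of the summands, and this
generator will do.

Let $K$ be primitive, and let $Z$ be a maximal abelian normal subgroup. It
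acts homogeneously, so its nontrivial elements have support $\dim V$. Let
$E$ be maximal among the normal subgroups of $K$ such that
$Z\le E\le C_K(Z)$ and $E/Z$ is abelian. Then $Z(E)=Z$. Moreover
$C_K(E)=Z$, since a minimal normal subgroup of $K/Z$ inside $C_K(E)/Z$
could be adjoined to $E/Z$. Hence for $1\ne g\in K$ there are $e,e'\in E$
such that one of $g$, $[g,e]$, $[g,e,e']$ is a nontrivial element of $Z$.
Taking a commutator at most doubles the support, and the result follows.
\end{proof}

\begin{lemma}\label{lem:count}
Fix a flag in $V$ whose factors have dimension at most $w$. The number of
elements of $I$ of support $s$ which stabilize it is at most
$2n^{2s}q^{\kappa s(n+w+1)/2+s^2}$.
\end{lemma}

\begin{proof}
Refine the flag to a complete flag $V_0<\dots<V_n$, and put $V_j=V$ for
$j>n$. Let $g$ be one of the elements to be counted, and let $E$ and $D$ be
the image and the kernel of $g-1$. For $1\le i\le s$ let $e_i$ be the least
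$j$ with $\dim(E\cap V_j)=i$, and let $d_i$ be the least $j$ with
$\dim V_j(g-1)=i$. Since $V_j(g-1)\le V_{j+w}$, we have $e_i\le d_i+w$.

There are at most $n^{2s}$ choices for these numbers; fix one. The space
$E$ has a basis whose $i$th vector lies in $V_{e_i}$, and the annihilator of
$D$ has a basis whose $i$th element vanishes on $V_{d_i-1}$. So there are at
most $q^{\sum e_i}$ choices for $E$ and at most $q^{\sum(n+1-d_i)}$ choices
for $D$. The two exponents add up to at most $s(n+w+1)$. If $\kappa=1$, then
$D$ and $E$ determine each other, and we use the smaller exponent. Given
$D$ and $E$, there are at most $q^{s^2}$ choices for $g$.
\end{proof}

\begin{prop}\label{prop:classfpr}
As $n\to\infty$, we have $\mu(S)\ge|S|^{1/2-o(1)}$ and
$f(a)\le|a^S|^{-1/2+o(1)}$ for all $a\in\Aut S$.
\end{prop}

\begin{proof}
Let $H\le\Aut S$ be solvable, let $U=O_p(H\cap S)$, and let $U_0\ge U$ be a
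Sylow $p$-subgroup of $S$. By the P\'alfy--Wolf theorem
\cite[Theorem 3.5]{MW}, a completely reducible solvable subgroup of
$\GL_n(q)$ has order at most $q^{9n/4}$. Applying this to the action of the
preimage of $H\cap S$ on the sum of its composition factors in $V$, we get
$|H:U|\le q^{O(n)}$. As $|U_0|^2\le|S|$, the bound for $\mu(S)$ follows.

For a random $g\in S$, the expectation of $|U_0\cap U_0^g|$ equals
$|U_0|^2/|S|$ times the number of double cosets of $U_0$. By the Bruhat
decomposition this is at most the order of the Weyl group, and so at most
$2^nn!$. Therefore
$$
\frac{|a^S\cap H|^2}{|a^S|}=\mathbb E\,|a^S\cap H\cap H^g|
\le|H:U|^2\,\mathbb E\,|U_0\cap U_0^g|\le|S|^{o(1)}.
$$
This gives the bound for $f(a)$ if $\log|a^S|/\log|S|$ is bounded away
from $0$.

By Lemma \ref{lem:size} we may now assume that $a\in I$ has support $s$,
where $1\le s=o(n)$. The subgroup of $I$ generated by $a^S\cap H$ is
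solvable, so by Lemma \ref{lem:flag} it stabilizes a flag with factors of
dimension at most $4s$. Lemmas \ref{lem:count} and \ref{lem:size} give
$|a^S\cap H|\le q^{\kappa ns/2+o(ns)}=|a^S|^{1/2+o(1)}$.
\end{proof}

We come to the linear counterpart of Proposition \ref{prop:alt}.

\begin{prop}\label{prop:class}
Let $\cC_1,\dots,\cC_k$ be nontrivial $S$-classes in $\Aut S$ such that
$\prod|\cC_j|=|S|^{o(1)}$. Choose $x$ in a given coset of $S$ and
$z_j\in\cC_j$, uniformly and independently. Then
$Y=\gen{x,z_1,\dots,z_k}$ is solvable with probability at most
$(\prod|\cC_j|)^{-1/2+o(1)}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:size}, each $z_j$ is an element of $I$ of some support
$s_j$, and with $s=\sum s_j$ we have $s=o(n)$ and
$\prod|\cC_j|=q^{\kappa ns+o(ns)}$. The group $\Aut S$ acts on $I$ and
preserves supports. Suppose that $Y$ is solvable, and let $K\le I$ be
generated by the $Y$-conjugates of the $z_j$. Then $K$ is solvable and
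$Y$-invariant.

{\it Step 1. The frame of $K$}. Define $K$-submodules $U_i\le U_i'$,
starting with $U_0=0$ and $U_0'=V$. If $M_i=U_i'/U_i$ is semisimple, stop
and put $t=i$. Otherwise put
$$
U_{i+1}/U_i=\Rad M_i\cap\Soc M_i,\qquad
U_{i+1}'/U_i=\Rad M_i+\Soc M_i.
$$
All factors of the flag $U_0\le\dots\le U_t\le U_t'\le\dots\le U_0'$ are
semisimple. The {\it frame} of $K$ consists of this flag and the
decompositions of its factors into homogeneous components, with the trivial
components marked. Passing to annihilators interchanges radicals and
socles. Hence $U_i'=U_i^\perp$ if $\kappa=1$, and the construction commutes
with all elements of $\Aut S$, including dualities. In particular, $x$ fixes
the frame. By Lemma \ref{lem:flag}, the unmarked components have dimension
at most $4s$.

We claim that $t\le4s$. Let $Y_0$ be the subgroup of index at most $2$ in
$Y$ induced by semilinear maps. It preserves the radical series of $V$, and
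$K$ is generated by the $Y_0$-conjugates of the elements $z_j$ and $z_j^x$.
If $\Rad^{2i+1}V\ne0$, then $K$ acts nontrivially on
$\Rad^{2i}V/\Rad^{2i+2}V$, and hence so does one of these elements. Their
supports add up to $2s$, so there are at most $2s$ such $i\ge0$. Thus $V$
has Loewy length at most $4s+1$. For $i<t$ the module $M_{i+1}$ is a
quotient of $\Rad M_i\oplus\Soc M_i$, so it has smaller Loewy length than
$M_i$. The claim follows.

{\it Step 2. The frames which arise fall into $q^{o(ns)}$ orbits under
$S$}. It is enough to count orbits under $I$. If $\kappa=2$, the orbit of a
frame is determined by the dimensions of the marked and unmarked components
in each factor.

Let $\kappa=1$. Then $M_t$ is an orthogonal sum of nondegenerate components
and of dual pairs of nontrivial totally isotropic components. We add to the
numerical data the kind of each component of $M_t$, including its isometry
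type if it is nondegenerate. The frame is determined by its part inside
$U_t^\perp$. So, by Witt's theorem, two frames are conjugate if there is an
isometry between their spaces $U_t^\perp$ which matches these parts. If the
form on $U_t^\perp$ is pulled back from $M_t$, frames with equal data admit
such an isometry, which we define on lifts of the components.

Only a quadratic form $Q$ in characteristic $2$ needs further comment. On a
totally isotropic submodule, $Q$ is the square of a $K$-invariant linear
function. If $Q(U_t)=0$, this shows that the paired components of $M_t$ are
totally singular, and the argument above applies. Otherwise add to the data
the least $i$ with $Q(U_{i+1})\ne0$, and regard $M_t$ as a symplectic space.
Then $Q$ vanishes on the unmarked components of $U_{i+1}/U_i$. Choose bases
of lifts of all the components inside $U_t^\perp$, using standard symplectic
bases in $M_t$, so that the basis for the marked component of $U_{i+1}/U_i$
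contains a vector $u$ with $Q(u)=1$. Add multiples of $u$ to the other basis
vectors of this component and of the later factors, so as to make them
singular. This affects neither the frame nor the bilinear form. Now $u$ is
the only nonsingular basis vector, so the data again determine the orbit.

The data can be encoded by a composition of $n$ with parts labelled from a
bounded set, so there are at most $C^n$ possibilities. By Step 1 they can
also be encoded by $O(s^2)$ integers between $0$ and $n$. Since
$\min(n,s^2\log n)\le s\sqrt{n\log n}=o(ns)$, the assertion follows.

{\it Step 3. Conclusion}. The expected number of frames in a given
$S$-orbit which are fixed by $x$ is at most $1$. If a given frame is the
frame of $K$, then each $z_j$ stabilizes its flag and its components and
acts trivially on the marked ones. So $z_j$ stabilizes a flag, depending
only on the frame, with factors of dimension at most $4s$. By Lemmas
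\ref{lem:count} and \ref{lem:size}, this has probability at most
$q^{-\kappa ns_j/2+o(ns_j)}$. By independence and Step 2, the probability
that $Y$ is solvable is at most $q^{-\kappa ns/2+o(ns)}$, as required.
\end{proof}

\section{Groups of bounded rank}\label{sec:bounded}

Now let $S$ be of Lie type in characteristic $p$, coming from a simple
algebraic group of bounded rank $r$ and of dimension $d\ge3r$. We normalize
$q$ so that $|S|$ has order of magnitude $q^d$ (also for the Suzuki and Ree
groups), and we let $q\to\infty$. Implied constants may depend on $r$. We
write $X\lesssim Y$ for $X\le q^{o(1)}Y$; for example, $|\Out S|\lesssim1$.

An abelian $p'$-subgroup $B$ of $S$ normalizes a Frobenius-stable maximal
torus \cite[II.5]{SS}, so $|B|=O(q^r)$. An automorphism of prime order is
either inner-diagonal or a graph automorphism, with centralizer of
codimension at least $\max(2,2r-1)\ge3r/2$ in the algebraic group, or else a
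field or graph-field automorphism, with centralizer of order $O(q^{d/2})$ in
$S$ (see \cite[Chapter 4]{GLS}). Passing to a power of prime order, we get
\begin{equation}\label{eq:abelian}
|B|^3=O(|S|),\qquad |B|^3=O(|a^S|^2)\quad\text{for }1\ne a\in\Aut S.
\end{equation}

\begin{prop}\label{prop:bounded}
We have $\mu(S)\ge|S|^{1/3-o(1)}$ and $f(a)\le|a^S|^{-1/3+o(1)}$ for all
$a\in\Aut S$.
\end{prop}

\begin{proof}
Let $H$ be a maximal solvable subgroup of $\Aut S$, and put
$$
A=HS,\quad U=O_p(H\cap S),\quad P=N_A(U),\quad Q=P/U,\quad\bar H=H/U.
$$
The maximality of $H$ gives $U=O_p(N_S(U))$. By the Borel--Tits theorem
\cite[\S3.1]{GLS}, $P\cap S$ is a parabolic subgroup of $S$ (possibly $S$
itself) with unipotent radical $U$. We identify $L=(P\cap S)/U$ with a Levi
complement and put $Z=Z(L)$. Since $q$ is large, $Z$ lies in a Cartan
subgroup, and the socle $L_0$ of $L/Z$ has bounded index and is a product of
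boundedly many simple groups of Lie type, of bounded rank and in
characteristic $p$. Again by maximality, $Z\le\bar H$.

By Mal'cev's theorem \cite[Theorem 3.6]{We}, a solvable linear group of
bounded degree has a triangularizable normal subgroup of bounded index. For
$\bar H\cap L$ this subgroup is an abelian $p'$-group, because
$O_p(\bar H\cap L)=1$, and it has bounded rank. If its index is $j$, then the
$j$th powers in $\bar H\cap L$ generate a characteristic abelian
$p'$-subgroup of bounded index. Multiplying by $Z$, we obtain an abelian
$p'$-subgroup $T$, normal in $\bar H$, such that $Z\le T\le L$ and
$e=|\bar H:T|\lesssim1$. In particular,
$|H|\lesssim|U||T|\lesssim q^{(d+r)/2}\le q^{2d/3}$, which gives the bound
for $\mu(S)$.

Let $1\ne a\in H$ and $\cC=a^A$. We have
$q\lesssim|a^S|\le|\cC|\lesssim|a^S|$, so it remains to prove that
\begin{equation}\label{eq:goal}
|\cC\cap H|^3\lesssim|\cC|^2.
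\end{equation}
For $h\in Q$, let $\psi(h)$ be the number of elements of $\cC\cap P$ which
map to $h$. This is a class function on $Q$.

{\it Step 1. We have $|h^Q|\psi(h)^2\lesssim|\cC|$ for all $h\in Q$}. (This
is a finite analogue of a dimension estimate in \cite[\S1]{Lus}.) Consider
the operator $\Theta$, from class functions on $A$ to class functions on $Q$,
which restricts to $P$ and averages over cosets of $U$. In the orthonormal
bases of irreducible characters its matrix has entries
$\gen{\chi|_P,\lambda}$. Harish-Chandra induction and restriction between $L$
and $S$ take an irreducible character to a sum of boundedly many irreducible
characters \cite[Chapter 9]{Ca}. As $A=PS$, it follows by restricting to $S$
and $L$ that all row and column sums of our matrix are $O(|A:S|)$. Hence
$\|\Theta\|\lesssim1$. Applying $\Theta$ to the characteristic function of
$\cC$, we get
$$
\frac1{|Q||U|^2}\sum_{h\in Q}\psi(h)^2\lesssim\frac{|\cC|}{|A|}.
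$$
Since $|A:P|\ge|U|$, we have $|Q||U|^2\le|A|$, and the assertion follows.

{\it Step 2. The elements $h\in\bar H$ with $\psi(h)>0$ fall into
$\lesssim1$ classes under $T$}. Fix a faithful $S$-module of bounded
dimension over $\overline\F_p$. If $g\in\cC$ maps to $h\in\bar H$, then
$h^e\in T$ and $g^e\in Uh^e$, so $g^e$ and $h^e$ have the same eigenvalues.
Now $\cC$ is a union of $\lesssim1$ classes under $S$, and $T$ is
diagonalizable. Hence there are $\lesssim1$ possibilities for $h^e$.

Consider one of the $e$ cosets $Th$. For $t\in T$ we have
$(th)^e=\Nm(t)h^e$, where $\Nm$ is the norm map for a cyclic group of order
$e$ acting on $T$ through $h$. The group $\ker\Nm/[T,h]$ has bounded rank and
exponent dividing $e$, so its order is $\lesssim1$. As the $T$-classes in $Th$
are the cosets of $[T,h]$, the assertion follows.

Thus we can fix $h\in\bar H$ such that $\psi(h)>0$ and
\begin{equation}\label{eq:oneclass}
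|\cC\cap H|\lesssim|h^T|\,\psi(h).
\end{equation}
Put $z=|[Z,h]|=|Z:C_Z(h)|$.

{\it Step 3. We have $|h^T|^3\lesssim z|h^Q|^2$}. The group $[T,h]\cap Z$
lies in the kernel of the norm map on $Z$, so, as in Step 2, its order is
$\lesssim z$. Therefore, with $B=(T/Z)\cap L_0$,
$$
|h^T|=|[T,h]|\lesssim z\,|[T/Z,h]|\lesssim z\,|B:C_B(h)|.
$$
The last index is at most the product of the orders of the projections of
$B$ to those simple factors of $L_0$ which $h$ does not centralize. Let us
compare this product with $u=|L_0:C_{L_0}(h)|$. For a factor normalized by
$h$ we use the second estimate in \eqref{eq:abelian}. A cycle of $l\ge2$
factors isomorphic to $X$ contributes at least $|X|^{l-1}\ge|X|^{l/2}$ to $u$,
and here we use the first estimate. We obtain $|B:C_B(h)|^3=O(u^2)$.

On the other hand, the class of $hZ$ in $Q/Z$ has at least $u$ elements, and
over each of them lie at least $z$ elements of $h^Q$. So $|h^Q|\ge zu$, and
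$|h^T|^3\lesssim z^3u^2\le z|h^Q|^2$.

{\it Step 4. We have $z\lesssim\psi(h)$}. If $U=1$, then $Z=1$. So let
$U\ne1$, and put $M=U/\Phi(U)$. If $g\in\cC$ maps to $h$, then
$\psi(h)\ge|g^U|\ge|M:C_M(h)|$. Since $C_S(U)\le U$, the $p'$-group $Z$ acts
faithfully on $M$. The subring $\Lambda$ of $\operatorname{End}M$ generated by
$Z$ is a product of fields. Their number is bounded, because the root
subgroups provide a $Z$-invariant series of $U$, of bounded length, whose
factors are additive groups of fields on which $Z$ acts by multiplications.

Let $\Lambda_j$ be the product of the fields in one $h$-orbit, and let $M_j$
be the corresponding summand of $M$. The fixed ring of $h$ in $\Lambda_j$ is a
field $k_j$; write $|\Lambda_j|=|k_j|^{n_j}$. The element $h$ acts
semilinearly on $M_j$, so fixed vectors which are independent over $k_j$ are
independent over $\Lambda_j$. Hence $|C_{M_j}(h)|\le|M_j|^{1/n_j}$. As
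$|M_j|\ge|\Lambda_j|$, we get
$$
|M_j:C_{M_j}(h)|\ge|\Lambda_j|/|k_j|\ge\tfrac12|\Lambda_j^\times:k_j^\times|.
$$
The group $Z/C_Z(h)$ embeds in $\prod_j\Lambda_j^\times/k_j^\times$, and the
assertion follows.

Combining \eqref{eq:oneclass} with Steps 3, 4 and 1, in this order, we find
$$
|\cC\cap H|^3\lesssim z\,|h^Q|^2\psi(h)^3
\lesssim\bigl(|h^Q|\psi(h)^2\bigr)^2\lesssim|\cC|^2.
$$
This is \eqref{eq:goal}.
\end{proof}

\section{Finite groups}\label{sec:finite}

For simple groups of bounded order we need the following result. It is
\cite[Corollary 1.2]{FGG} when $N$ is simple, and the general case is reduced
to this one in \cite[\S2]{Lu1}.

\begin{theorem}[Fulman--Garzoni--Guralnick, Lucchini]\label{th:eta}
There is $\eta>0$ such that $\sigma(N;y,b)\le1-\eta$ whenever $N$ is a direct
power of a nonabelian finite simple group, $y,b\in\Aut N$ and $y\ne1$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{th:sharp} and \ref{th:main}]
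Let $\gamma(S)$ be the largest number for which \eqref{eq:coset} holds for
all $k$, $y$ and $b$. Both $\sigma(N;y,b)$ and $|y^N|$ are multiplicative
over the orbits of $\gen{y,b}$ on the simple factors of $N$. So in estimating
$\gamma(S)$ we may assume that $\gen{y,b}$ is transitive and that $y\ne1$.

To prove (ii) and (iii), take a sequence of such data with $|S|\to\infty$. We
may assume that the groups $S$ are of Lie type and bounded rank, or
alternating, or classical of dimension tending to infinity. Put $\theta=1/3$
in the first case and $\theta=1/2$ in the other two. We must show that
$\sigma(N;y,b)\le|y^N|^{-\theta+o(1)}$. By Lemma \ref{lem:alt} and
Propositions \ref{prop:classfpr} and \ref{prop:bounded}, Lemma
\ref{lem:union} applies with $\beta=\theta-o(1)$. Together with Proposition
\ref{prop:nu} it gives
$$
\sigma(N;y,b)\le|S|^{o(1)}|y^N|^{-\theta+o(1)}.
$$
This is enough if $\log|y^N|/\log|S|$ is bounded away from $0$.

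So assume that $|y^N|=|S|^{o(1)}$. Then $S$ is not of bounded rank, and $y$
normalizes every simple factor, since otherwise $|y^N|\ge|S|$. Hence $b$
permutes the $k$ factors in a single cycle. The coset $Nb$ is invariant under
conjugation by $N$, so we may replace $y$ by a random element of $y^N$,
independent of $x\in Nb$. Let $x_0,z_1,\dots,z_k$ be the automorphisms of the
first factor induced by
$$
x^k,\ y,\ y^x,\ \dots,\ y^{x^{k-1}}.
$$
Then $x_0$ is uniform in a coset of $S$. For fixed $x$, the $z_j$ come from
different components of $y$. So they are independent and uniform in
$S$-classes $\cC_j$, which do not depend on $x\in Nb$ and satisfy
$\prod|\cC_j|=|y^N|$. If $\gen{x,y}$ is solvable, then so is
$\gen{x_0,z_1,\dots,z_k}$. We discard the trivial classes and apply
Proposition \ref{prop:alt} or Proposition \ref{prop:class}. This proves (ii)
and (iii).

In view of (ii), to prove (i) it is enough to show that $\gamma(S)>0$ for
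each fixed $S$. If $a\ne1$, then $\gen{a^S}\ge S$, so $f(a)<1$. Hence Lemma
\ref{lem:union} applies with some $\beta>0$, and it gives
$\sigma(N;y,b)\le|y^N|^{-\beta/2}$ whenever $|y^N|\ge\nu(S)^{2/\beta}$. In the
remaining cases $|y^N|$ is bounded, and Theorem \ref{th:eta} provides a
positive exponent.

Finally, we obtain \eqref{eq:product} by induction along a chief series, as
in \cite{Lu1}. Let $N$ be a minimal normal subgroup of $G$. The elements $x$
with $\gen{x,y}$ solvable meet a proportion at most $P_{G/N}(yN)$ of the
cosets of $N$. If $N$ is nonabelian, then by \eqref{eq:coset} they occupy a
proportion at most $|N:C_N(y)|^{-\gamma(S_N)}$ of each coset. This gives
\eqref{eq:product}, and Theorem \ref{th:main} follows with
$c=\inf_S\gamma(S)$.
\end{proof}

Here are the examples which show that the exponents cannot be improved.

\begin{example}\label{ex:third}
Let $q=u^2$ be a power of $4$, let $S=\PSL_2(q)$, and let $a$ be the field
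automorphism of order $2$. Then $|a^S|=u(q+1)$, and $a$ fixes a proportion
$\varphi=(u+1)/(q+1)$ of the projective line $\Omega$. Note that
$$
\varphi^3|a^S|=\frac{u(u+1)^3}{(u^2+1)^2}>1.
$$
For a prime $k$, let $G=(S\gen a)\wr C_k$ and $y=(a,\dots,a)$, so that
$\iota_G(y)=|a^S|^k$. The group $G$ acts on $\Omega^k$ with solvable point
stabilizers. As $x$ runs over a coset of the base group, the average number
of common fixed points of $x$ and $y$ is $\varphi^k$. An element outside the
base group has at most $q+1$ fixed points. Hence
$P_G(y)\ge\varphi^k/(2q+2)$, and
$$
P_G(y)\,\iota_G(y)^{1/3}\to\infty\quad\text{as }k\to\infty.
$$
In particular, $\gamma(S)<1/3$ for all these groups $S$.
\end{example}

\begin{example}\label{ex:half}
Let $G=\Sym(n)$ and $y=(1\,2)$, so that $\iota_G(y)=\binom n2$. For each
$t\le n/2$, the points $1$ and $2$ lie in distinct $t$-cycles of $x$ with
probability $1/(n(n-1))$. In that case the $\gen x$-conjugates of $y$ commute,
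and $\gen{x,y}$ is solvable. Hence $P_G(y)\ge1/(2n)$, and so
$\gamma(A_n)\to1/2$.
\end{example}

\section{Sets of elements and subnormal subgroups}\label{sec:appl}

It is proved in \cite{GKPS} that for any two elements $y_1,y_2\notin R(G)$
there is $x\in G$ with both $\gen{x,y_i}$ nonsolvable, and that in $A_5$ this
fails for three elements. Such failures are caused only by small composition
factors.

\begin{corol}
For every $k$ there is $n_0$ with the following property. If all nonabelian
composition factors of a finite group $G$ have order at least $n_0$, and
$y_1,\dots,y_k\notin R(G)$, then there is $x\in G$ such that none of the
groups $\gen{x,y_i}$ is solvable.
\end{corol}

\begin{proof}
Each $\iota_G(y_i)$ is at least the index of a proper subgroup in some
nonabelian composition factor. For large $n_0$ we thus have
$\iota_G(y_i)^c>k$, and Theorem \ref{th:main} gives $\sum_iP_G(y_i)<1$.
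\end{proof}

An element lies in $R(G)$ exactly when it lies in a solvable subnormal
subgroup. In this form the criterion of \cite{GKPS} survives, up to bounded
index, when $\gen{x,y}$ is solvable for only a small proportion of $x$.

\begin{corol}
If $P_G(y)\ge\eps>0$, then $y$ lies in a subnormal subgroup $K$ of $G$ such
that $|K:R(K)|$ is bounded in terms of $\eps$.
\end{corol}

\begin{proof}
Let $K$ be the smallest subnormal subgroup containing $y$, so that
$K=\gen{y^K}$. The invariant $\iota$ does not increase on passing to a normal
subgroup containing $y$. Hence $\iota_K(y)\le\iota_G(y)\le\eps^{-1/c}$. As
$K=\gen{y^K}$, the element $y$ centralizes no nonabelian chief factor $S^k$ of
$K$. So a chief series has boundedly many such factors. For each of them $|S|$
is bounded, and $y$ moves boundedly many of the $k$ simple factors.

Suppose that $k>1$, and consider the primitive action of $K$ on a system of
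maximal blocks in the set of simple factors. The element $y$ acts
nontrivially, so the blocks have bounded size and the primitive group has
bounded minimal degree. By Jordan's theorem \cite[Theorem 3.3D]{DM}, either
its degree $l$ is bounded or it contains $A_l$. In the second case $l$ is
again bounded, because the nonabelian composition factors of $K$ have bounded
order. Hence $k$ is bounded. Thus the socle of $K/R(K)$ has bounded order, and
so does $K/R(K)$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{th:sharp} and Example \ref{ex:third} show that the best possible
exponents satisfy $\liminf_{|S|\to\infty}\gamma(S)=1/3$. Our arguments do not
give a numerical value for the constant $c$ of Theorem \ref{th:main}, which
has to take the small simple groups into account. For the same reason they do
not determine the largest value of $P_G(y)$ outside the radical. For pairs of
random elements the corresponding problem was solved by Guralnick and Wilson
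\cite{GW}: the threshold is $11/30$, and it is attained in $A_5$. An
involution $y\in A_5$ has $P_{A_5}(y)=3/5$, which suggests the following
question.

\begin{quest}
Does $P_G(y)>3/5$ imply that $y\in R(G)$?
\end{quest}

By \eqref{eq:product}, in a counterexample every nonabelian chief factor not
centralized by $y$ would be a power of one of finitely many simple groups.

\end{document}
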